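\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}
\usepackage{a4}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\bONE}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\rightsquigarrow}
\newcommand{\vn}[1]{\left\|#1\right\|}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\exLIM}{ex-LIM}
\DeclareMathOperator{\subLIM}{ex-subLIM}
\DeclareMathOperator{\superLIM}{ex-superLIM}

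\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}

\title{The exponential resolvent as a classical inverse and a converse to the Feng--Kurtz large deviation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $f-\lambda Hf=h$ for the Hamiltonian $Hf=e^{-f}Ae^f$ of a Markov process. Kraaij showed that a control problem with entropic cost gives a viscosity solution if the process depends continuously on its starting point. We show that it gives the unique classical solution, for every Borel Markov process with c\`adl\`ag paths, and we answer his question on super- and submartingales.

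We then prove two converses to the large deviation theorem of Feng and Kurtz. Under compact containment, a sequence of Markov processes satisfies the path-space large deviation principle from all starting points if and only if it is exponentially tight from all starting points and the full limit of its Hamiltonians satisfies the comparison principle. Moreover, a limiting Hamiltonian given on an algebra of test functions satisfies the comparison principle if and only if every sequence of Markov processes that approximates it satisfies the large deviation principle. If comparison fails, there is a counterexample consisting of finite Markov chains.
\end{abstract}

\section{Introduction}

Let $X$ be a Markov process on a Polish space $E$, with law $\PR_x$ when started at $x$. Its Hamiltonian $H$ consists of the pairs $(f,g)$ of bounded functions for which
\begin{equation}\label{eqn:Z}
Z^{f,g}(t):=\exp\left\{f(X(t))-f(X(0))-\int_0^tg(X(s))\,\dd s\right\}
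\end{equation}
is a martingale. Formally, $Hf=e^{-f}Ae^f$, where $A$ generates $X$. Kraaij \cite{Kr20} introduced the operators
\begin{equation}\label{eqn:R}
R(\lambda)h(x):=\sup_{\bQ}\int_0^\infty\left(\int h(X(t))\,\dd\bQ-S_t(\bQ\,|\,\PR_x)\right)\tau_\lambda(\dd t).
\end{equation}
The supremum runs over probability measures on path space, $S_t$ is relative entropy up to time $t$, and $\tau_\lambda$ is the exponential law with mean $\lambda$. His Theorem 3.4 states that $R(\lambda)h$ is a viscosity solution of $f-\lambda Hf=h$, provided that $h$ and $x\mapsto\PR_x$ are continuous.

He used this to reprove the theorem of Feng and Kurtz \cite{FK06}. In outline, that theorem says that an exponentially tight sequence of Markov processes satisfies the path-space large deviation principle if the rescaled Hamiltonians $H_n$ converge to an operator whose Hamilton--Jacobi equation satisfies the comparison principle.

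Verifying the comparison principle is usually the hard step, and much work is devoted to it, see e.g.\ \cite{KrMa,KrSc,Fu26}. Other sufficient conditions for the convergence of convex semigroups on $\bR^d$ are given in \cite{BKN}. Comparison also implies uniqueness for linear martingale problems \cite{CK15}; see \cite{PCP26} for related results on sublinear semigroups. This raises the question whether the comparison principle is only a tool, or whether large deviations force it.

\smallskip

This paper has three results.
\begin{enumerate}[(1)]
\item The operator $R(\lambda)$ is the two-sided inverse of $\bONE-\lambda H$ on bounded Borel functions, with no continuity assumption (Theorem \ref{theorem:resolvent}). In the setting of \cite{Kr20}, the viscosity solution is therefore classical and unique. We also answer Question 3.8 of \cite{Kr20} affirmatively.
\item For a \emph{given sequence of processes}, the Feng--Kurtz theorem becomes an equivalence if one uses the full limit of the $H_n$ (Theorems \ref{theorem:comparison} and \ref{theorem:LDP}). It is enough to check comparison for one value of $\lambda$.
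\item In applications, the limit is known only on a class of test functions, such as the smooth ones. For a \emph{given operator} on an algebra of functions, comparison holds if and only if all approximating sequences of processes satisfy the large deviation principle (Theorem \ref{theorem:converse}). On compact spaces, it suffices that the algebra contains the constants and separates points. On other spaces we also assume separability and a Lyapunov condition.
\end{enumerate}
By (3), for such operators the comparison principle cannot be replaced in the Feng--Kurtz theorem by any weaker condition on the limiting operator.

\smallskip

We indicate what is taken from earlier work. Classical solvability for bounded $A$ is in \cite{FK06}, and the left-inverse property of $R(\lambda)$ is \cite[Proposition 6.2]{Kr20}. In Brownian and continuous filtrations, finite-horizon problems with discounted entropic cost are known to lead to backward stochastic equations \cite{Sk03,BMS07}. We use instead the monotone iteration method for semilinear equations, see \cite{Sa72}.

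The sufficiency half of (2) is in substance the theorem of \cite{FK06}, which also covers measurable and discrete-time processes. We give a short proof under our hypotheses, using the relaxed limits of \cite{BP88} as in \cite{FK06,Kr19}. That classical solvability implies comparison is also known, see \cite{CK15,Kr19}. To our knowledge, the necessity statements in (2) and (3) are new. The construction behind (3) borrows the idea of extremal aiming from differential games and feedback stabilization \cite{KS88,CLSS97}.

\smallskip

Section \ref{section:preliminaries} fixes definitions. The three results are stated in Sections \ref{section:resolvent}, \ref{section:LDP} and \ref{section:converse}, and proved in Sections \ref{section:proof_resolvent}, \ref{section:proof_LDP} and \ref{section:proof_converse}.

\section{Preliminaries}\label{section:preliminaries}

Throughout, $E$ is Polish with a complete metric $d\le1$. We write $M_b(E)$ and $C_b(E)$ for the bounded Borel and bounded continuous functions, and $\vn{\cdot}$ for the supremum norm. We call $D\subseteq C_b(E)$ \emph{quasi-dense} if each $h\in C_b(E)$ lies in the closure of a norm-bounded subset of $D$ for uniform convergence on compact sets.

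The Skorokhod space $D_E(\bR^+)$ has canonical process $X$ and filtration $\cF_t=\sigma(X(s):s\le t)$. Let $S_t(\bQ\,|\,\PR)$ be the relative entropy of the restrictions of $\bQ$ and $\PR$ to $\cF_t$. It is non-decreasing in $t$. For bounded $\cF_t$-measurable $\Phi$ we have the Donsker--Varadhan inequality
\begin{equation}\label{eqn:DV}
\int\Phi\,\dd\bQ\le S_t(\bQ\,|\,\PR)+\log\int e^\Phi\,\dd\PR.
\end{equation}
We put $\tau_\lambda(\dd t)=\lambda^{-1}e^{-t/\lambda}\dd t$ on $\bR^+$.

\subsection{Markov families}

\begin{definition}
A \emph{Markov family} on $E$ is a Borel map $x\mapsto\PR_x$ into the probability measures on $D_E(\bR^+)$ such that, under $\PR_x$, we have $X(0)=x$, and for each $t$ the conditional law of $X(t+\cdot)$ given $\cF_t$ is $\PR_{X(t)}$.
\end{definition}

The solutions of the martingale problems in \cite[Condition 3.1]{Kr20} form a Markov family by \cite[Theorem 4.4.2]{EK86}.

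\subsection{Viscosity solutions}

Let $F$ be Polish and let $\gamma:F\to E$ be continuous and onto. Let $B_\dagger$ be a set of pairs $(f,g)$, where $f:E\to(-\infty,\infty]$ is bounded below and not identically $\infty$, and $g:F\to[-\infty,\infty)$ is bounded above. Let $B_\ddagger$ be a set of pairs $(f,g)$ such that $(-f,-g)$ is of this type.

\begin{definition}
Fix $\lambda>0$ and $h\in C_b(E)$. Below, $x_j=\gamma(z_j)$.
\begin{itemize}
\item A bounded upper semi-continuous $u$ is a \emph{subsolution} of $f-\lambda B_\dagger f=h$ if for each $(f,g)\in B_\dagger$ there are $z_j\in F$ with
\[(u-f)(x_j)\to\sup(u-f),\qquad\limsup_j\,[u(x_j)-\lambda g(z_j)-h(x_j)]\le0.\]
\item A bounded lower semi-continuous $v$ is a \emph{supersolution} of $f-\lambda B_\ddagger f=h$ if for each $(f,g)\in B_\ddagger$ there are $z_j\in F$ with
\[(v-f)(x_j)\to\inf(v-f),\qquad\liminf_j\,[v(x_j)-\lambda g(z_j)-h(x_j)]\ge0.\]
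\item The \emph{comparison principle} holds if $u\le v$ for all such $u$ and $v$.
\end{itemize}
For $B\subseteq M_b(E)\times M_b(E)$ we use the pairs $(f,g\circ\gamma)$, $(f,g)\in B$. The resulting notions do not depend on $F$.
\end{definition}

We need two standard observations, cf.\ \cite{FK06,Kr19}.

\begin{lemma}\label{lemma:elementary}
\begin{enumerate}
\item If $B$ contains a pair with $f-\lambda g=h$, then the comparison principle holds for $f-\lambda Bf=h$.
\item Let $\phi,\psi:F\to[-\infty,\infty)$ be bounded above, with $-\infty<\sup\phi\le\sup(\phi+\eps\psi)$ for all small $\eps>0$. Then there are $z_j$ with $\phi(z_j)\to\sup\phi$ and $\liminf_j\psi(z_j)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), testing with this pair gives $u\le f\le v$. In (b), choose $z$ with $\phi(z)+\eps\psi(z)\ge\sup\phi-\eps^2$. Then $\psi(z)\ge-\eps$ and $\phi(z)\ge\sup\phi-\eps^2-\eps\sup\psi$.
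\end{proof}

\subsection{Large deviations}

We fix a speed $0<r_n\to\infty$. All large deviation principles below are at this speed, on Polish spaces, and with good rate functions. We use the following facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{item:L1} The large deviation principle implies exponential tightness. An exponentially tight sequence satisfies it along a subsequence. See \cite[Exercise 4.1.10 and Lemma 4.1.23]{DZ98}.
\item\label{item:L2} Let $X_n$ satisfy it with rate function $I$, and let $\Phi$ be bounded, Borel, and continuous at each point of $\{I<\infty\}$. Then $r_n^{-1}\log\bE e^{r_n\Phi(X_n)}\to\sup(\Phi-I)$. This is \cite[Lemmas 4.3.4 and 4.3.6]{DZ98} for the semi-continuous envelopes of $\Phi$.
\item\label{item:L3} Let $X_n$ have paths in $D_E(\bR^+)$. Suppose that for all $t,a\ge0$ there is a compact $K$ with $\limsup_nr_n^{-1}\log\PR[X_n(t)\notin U]\le-a$ for all open $U\supseteq K$. Suppose also that for all $T,\eps>0$
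\begin{equation}\label{eqn:modulus}
\lim_{\delta\downarrow0}\limsup_n\frac1{r_n}\log\PR\Big[\sup_{s,t\le T,\,|s-t|\le\delta}d(X_n(s),X_n(t))>\eps\Big]=-\infty.
\end{equation}
Then $X_n$ is exponentially tight \cite[Lemma 3.3 and Theorem 4.1]{FK06}.
\end{enumerate}

\section{The resolvent as a classical inverse}\label{section:resolvent}

Fix a Markov family on $E$.

\begin{definition}
Let $H$, $H_\dagger$ and $H_\ddagger$ be the sets of $(f,g)\in M_b(E)\times M_b(E)$ for which \eqref{eqn:Z} is, respectively, a martingale, a supermartingale and a submartingale under every $\PR_x$. Define $R(\lambda)h$ by \eqref{eqn:R} for $h\in M_b(E)$. For $f,G\in M_b(E)$, set
\[V^G(t)f(x):=\log\bE_x\exp\Big\{f(X(t))+\int_0^tG(X(s))\,\dd s\Big\},\qquad V(t):=V^0(t).\]
\end{definition}

We do not require these martingales to be right-continuous. By the Markov property, $(f,g)\in H$ if and only if $\bE_xZ^{f,g}(t)=1$ for all $x$ and $t$.

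\begin{theorem}\label{theorem:resolvent}
Let $\lambda>0$ and $h\in M_b(E)$.
\begin{enumerate}
\item There is exactly one $(f,g)\in H$ with $f-\lambda g=h$. It has $f=R(\lambda)h$, and the supremum in \eqref{eqn:R} is attained.
\item If $(f,g)\in H_\dagger$ and $f-\lambda g\ge h$, then $f\ge R(\lambda)h$. If $(f,g)\in H_\ddagger$ and $f-\lambda g\le h$, then $f\le R(\lambda)h$.
\item Suppose that $h\in C_b(E)$, and that $x\mapsto\int_0^\infty e^{-ct}\bE_x\phi(X(t))\,\dd t$ is continuous for all $c>0$ and $\phi\in C_b(E)$. Then $R(\lambda)h\in C_b(E)$. It is a subsolution of $f-\lambda H_\dagger f=h$ and a supersolution of $f-\lambda H_\ddagger f=h$. The comparison principle holds already for the operator $H\cap(C_b(E)\times C_b(E))$.
\end{enumerate}
\end{theorem}

The continuity hypothesis in (c) holds if $x\mapsto\PR_x$ is weakly continuous. So (c) contains Theorem 3.4 and Proposition 3.5 of \cite{Kr20}, and answers Question 3.8 there.

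The next two estimates let us pass from the resolvent to the process and back. The first is of Crandall--Liggett type \cite{CL71}.

\begin{proposition}\label{proposition:R_to_V}
Let $(f,g)\in H$, $G\in M_b(E)$, $t>0$ and $m\ge1$. Put $\lambda=t/m$, $u_0=f$ and $u_k=R(\lambda)(u_{k-1}+\lambda G)$. Then
\[\vn{V^G(t)f-u_m}\le\frac t{\sqrt m}\vn{g+G}.\]
\end{proposition}

\begin{proposition}\label{proposition:V_to_R}
Let $h\in M_b(E)$, $\lambda,\delta>0$ and $\rho=e^{-\delta/\lambda}$. Define
\[Tf(x):=\rho\log\bE_x\exp\Big\{f(X(\delta))+\rho^{-1}\int_0^\delta h(X(t))\,\tau_\lambda(\dd t)\Big\}.\]
Then $\vn{T^m0-R(\lambda)h}\le(2(1-\rho)+\rho^m)\vn h$ for all $m\ge1$.
\end{proposition}

\begin{remark}[Scaling]\label{remark:scaling}
The operators \emph{at speed $r>0$} are $\{(f,g):(rf,rg)\in H\}$, $h\mapsto r^{-1}R(\lambda)(rh)$, $f\mapsto r^{-1}V^{rG}(t)(rf)$, and so on. In \eqref{eqn:R}, this replaces $S_t$ by $r^{-1}S_t$. The three results above hold at speed $r$ with the same constants.
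\end{remark}

\begin{remark}[Discrete time]
A Markov chain with kernel $P$ and time step $\eps$ becomes a Markov family on $E\times(\bR/\eps\mathbb Z)$ if we record the time $s\in[0,\eps)$ since the last step. For $f\in M_b(E)$ and $g=(r\eps)^{-1}\log(e^{-rf}Pe^{rf})$, the pair $(f(x)+sg(x),g(x))$ is in the Hamiltonian at speed $r$. Thus our results cover discrete time.
\end{remark}

\section{Large deviations for a given sequence of processes}\label{section:LDP}

We use the framework of \cite[Assumption 7.2 and Condition 7.9]{Kr20}, without its continuity requirements. In the simplest case, $E_n=F=E$, all maps are the identity, and the sets $K_n^q$ are the compact subsets of $E$.

\begin{assumption}\label{assumption:sequence}
For each $n$ we have a Markov family $\PR^n_y$ on a Polish space $E_n$, with canonical process $Y_n$, and a Borel map $\hat\eta_n:E_n\to F$. With $\eta_n=\gamma\circ\hat\eta_n$, the process $X_n=\eta_n(Y_n)$ almost surely has paths in $D_E(\bR^+)$. There are Borel sets $K_n^q\subseteq E_n$, increasing in the index $q$ of a directed set $\cQ$, such that:
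\begin{enumerate}
\item For each $q$ there is a compact $\widehat K^q\subseteq F$, each neighbourhood of which contains $\hat\eta_n(K_n^q)$ for large $n$. We put $K^q=\gamma(\widehat K^q)$.
\item For each compact $K\subseteq E$ there is a $q$ such that every $x\in K$ is the limit of $\eta_n(y_n)$ for some $y_n\in K_n^q$.
\item (Compact containment) For all $q\in\cQ$ and $T,a>0$ there is a $\hat q$ with
\[\limsup_n\sup_{y\in K_n^q}\frac1{r_n}\log\PR^n_y\big[\exists\,t\le T:Y_n(t)\notin K_n^{\hat q}\big]\le-a.\]
\end{enumerate}
\end{assumption}

The event in (c) is analytic, hence universally measurable. We write $H_n$, $H_{n,\dagger}$, $H_{n,\ddagger}$, $R_n$, $V_n$ for the operators of $Y_n$ at speed $r_n$.

Let $y_n\in E_n$ be given for infinitely many $n$. We write $y_n\conv x$ if $\eta_n(y_n)\to x$ and $y_n\in K_n^q$ for some fixed $q$. For $f_n\in M_b(E_n)$, we write $\LIM f_n=f$ if $\sup_n\vn{f_n}<\infty$ and
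\begin{equation}\label{eqn:LIM}
f_n(y_n)\to f(x)\qquad\text{whenever }y_n\conv x.
\end{equation}
Any $f:E\to[-\infty,\infty]$ that satisfies \eqref{eqn:LIM} is continuous: given $x_j\to x$, apply (b) to $\{x,x_1,x_2,\dots\}$ and take a diagonal sequence. By (a), $\LIM f_n=f$ thus implies $\sup_{K_n^q}|f_n-f\circ\eta_n|\to0$ for each $q$.

\begin{definition}
The \emph{full limit} $\exLIM H_n$ is the set of pairs $(\LIM f_n,\LIM g_n)$ with $(f_n,g_n)\in H_n$.

We write $B_\dagger\subseteq\subLIM H_n$ if for each $(f,g)\in B_\dagger$ there are $(f_n,g_n)\in H_{n,\dagger}$ such that
\begin{itemize}
\item $\inf_n\inf f_n>-\infty$, $\sup_n\sup g_n<\infty$, and \eqref{eqn:LIM} holds;
\item $\limsup_ng_n(y_n)\le g(z)$ whenever $y_n\conv x$, $\hat\eta_n(y_n)\to z$ and $f(x)$ is finite.
\end{itemize}
The relation $B_\ddagger\subseteq\superLIM H_n$ is defined symmetrically, using $H_{n,\ddagger}$.
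\end{definition}

\begin{theorem}\label{theorem:comparison}
Under Assumption \ref{assumption:sequence}, the following are equivalent.
\begin{enumerate}
\item There are $B_\dagger\subseteq\subLIM H_n$ and $B_\ddagger\subseteq\superLIM H_n$ that satisfy the comparison principle for one $\lambda>0$ and all $h$ in a quasi-dense set.
\item For all $\lambda>0$, $\LIM R_n(\lambda)h_n$ exists whenever $\LIM h_n$ exists.
\item The full limit $\exLIM H_n$ satisfies the comparison principle for all $\lambda>0$ and $h\in C_b(E)$.
\end{enumerate}
Suppose they hold. Choose initial laws such that $X_n(0)$ satisfies a large deviation principle, $X_n$ is exponentially tight, and
\begin{equation}\label{eqn:initial}
\inf_q\limsup_nr_n^{-1}\log\PR[Y_n(0)\notin K_n^q]=-\infty.
\end{equation}
Then $X_n$ satisfies a large deviation principle on $D_E(\bR^+)$.
\end{theorem}

\begin{definition}
The large deviation principle holds \emph{from all starting points} if there are rate functions $I_x$, $x\in E$, such that whenever $y_n\conv x$, the processes $X_n$ under $\PR^n_{y_n}$ satisfy it on $D_E(\bR^+)$ with rate function $I_x$. Exponential tightness from all starting points is defined in the same way.
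\end{definition}

This is the exponential continuity of \cite{DiZa92}. Interlacing two sequences shows that it is enough to have some rate function for each sequence $y_n\conv x$.

\begin{theorem}\label{theorem:LDP}
Under Assumption \ref{assumption:sequence}, the following are equivalent.
\begin{enumerate}
\item The large deviation principle holds from all starting points.
\item Exponential tightness holds from all starting points, and the equivalent conditions of Theorem \ref{theorem:comparison} are satisfied.
\end{enumerate}
In this case, $\LIM f_n=f$ and $t_n\to t$ imply $\LIM V_n(t_n)f_n=V(t)f$, where $V(t)f(x)=\sup_\omega\{f(\omega(t))-I_x(\omega)\}$.
\end{theorem}

\begin{remark}
Tightness cannot be omitted from (b). For the rotations $X_n(t)=x+nt$ of the circle, $R_n(\lambda)h$ converges uniformly to the mean of $h$, but the paths are not tight.
\end{remark}

\section{Large deviations for a given Hamiltonian}\label{section:converse}

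From here on, except in Section \ref{section:proof_resolvent}, $H$ denotes a prescribed limiting operator.

\begin{condition}\label{condition:H}
$H$ maps $\cD$ to $C_b(E)$, where $\cD\subseteq C_b(E)$ is an algebra that contains the constants and generates the topology of $E$. In addition:
\begin{enumerate}
\item The graph of $H$ is separable for the supremum norm.
\item For all compact $K\subseteq E$ and $T,a>0$ there is a compact $K'\subseteq E$ such that for each open $U\supseteq K'$ some $f\in\cD$ satisfies
\[f\ge\sup_Kf+a+T\sup(Hf)^+\qquad\text{on }E\setminus U.\]
\end{enumerate}
\end{condition}

If $E$ is compact, (a) and (b) are automatic, and $\cD$ generates the topology as soon as it separates points.

\begin{definition}
A \emph{realization} of $H$ is a sequence as in Assumption \ref{assumption:sequence} with $H\subseteq\exLIM H_n$. It is \emph{finite} if each $Y_n$ is a continuous-time Markov chain on a finite set, with generator $A_n$, and for each $f\in\cD$ there are $f_n$ with
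\begin{equation}\label{eqn:uniform}
\vn{f_n-f\circ\eta_n}+\vn{r_n^{-1}e^{-r_nf_n}A_ne^{r_nf_n}-(Hf)\circ\eta_n}\to0.
\end{equation}
\end{definition}

The main result of the paper is the following.

\begin{theorem}\label{theorem:converse}
Suppose that $H$ satisfies Condition \ref{condition:H} and has a realization. The following are equivalent.
\begin{enumerate}
\item The comparison principle holds for $f-\lambda Hf=h$, for all $\lambda>0$ and $h\in C_b(E)$.
\item It holds for one $\lambda>0$ and all $h$ in a quasi-dense set.
\item Every realization of $H$ satisfies the large deviation principle from all starting points.
\item Every finite realization of $H$ does so.
\end{enumerate}
\end{theorem}

Two propositions lie behind this. The first describes the operators that have a realization. The second says that every gap between a subsolution and a supersolution is seen by Markov chains.

\begin{proposition}\label{proposition:structure}
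Under Condition \ref{condition:H}, $H$ has a realization if and only if the following hold.
\begin{enumerate}[label={\normalfont(H\arabic*)}]
\item $H0=0$, and $f\mapsto Hf(x)$ is convex for each $x$.
\item For all $k\ge1$, $\ff\in\cD^k$, $w\in\bR^k$, $c\in\bR$ and $x\in E$,
\[H\big(\tfrac c2|\ff-w|^2\big)(x)=H(p\cdot\ff)(x),\qquad\text{where }p=c(\ff(x)-w).\]
\item The function $0$ is a supersolution of $f-Hf=0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{proposition:gap}
Assume Condition \ref{condition:H} and {\normalfont(H1)--(H3)}. Let $u$ be a subsolution and $v$ a supersolution of $f-\lambda Hf=h$, and let $x_0\in E$. Then there are a finite realization of $H$ and $y_n\conv x_0$ such that
\[\limsup_nR_n(\lambda)(h\circ\eta_n)(y_n)\ge u(x_0),\qquad\liminf_nR_n(\lambda)(h\circ\eta_n)(y_n)\le v(x_0).\]
\end{proposition}

\subsection{Examples and discussion of the hypotheses}

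\begin{example}
Let $\cH:\bR^d\times\bR^d\to\bR$ be continuous, convex in its second variable, and satisfy $\cH(x,0)=0$. Suppose that $\sup_x\cH(x,\nabla\Upsilon(x))<\infty$ for a smooth $\Upsilon$ with compact sublevel sets. Then Theorem \ref{theorem:converse} applies to $Hf(x)=\cH(x,\nabla f(x))$ on $\cD=C_c^\infty(\bR^d)+\bR$. Indeed, separability and (H1)--(H3) are immediate. For Condition \ref{condition:H}(b), take $f=\chi\circ\Upsilon$, where $\chi$ is smooth, $0\le\chi'\le1$, and $\chi$ is the identity up to a high level and eventually constant. On a torus no $\Upsilon$ is needed.
\end{example}

\begin{example}[One realization is not enough]
Let $E=[0,1]$, $\cD=C^1(E)$ and $Hf=bf'$ with $b(x)=\sqrt x(1-x)$. The motion $\dot x=b(x)$ that leaves $0$ at once is a realization. It depends continuously on its starting point, so the large deviation principle holds from all starting points. The motion that stays at $0$ when started there is a realization for which this fails. So comparison fails for $H$, although it holds for the full limit of the first realization.
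\end{example}

\begin{example}[A vector space is not enough]
Let $H=0$ on the affine functions on $[0,1]$. Doob's inequality, for the martingales that belong to $f(x)=\pm cx$ with $c$ large, shows that every realization is superexponentially close to a constant path. So (c) holds. But $h$ is a supersolution and its concave envelope is a subsolution, so (a) fails. In particular, Theorem \ref{theorem:converse} does not extend to arbitrary pairs $B_\dagger,B_\ddagger$.
\end{example}

\section{Proofs of the results on the resolvent}\label{section:proof_resolvent}

It is immediate from \eqref{eqn:R} that $R(\lambda)0=0$ and
\begin{equation}\label{eqn:contraction}
\sup\,(R(\lambda)h_1-R(\lambda)h_2)\le\sup\,(h_1-h_2).
\end{equation}
We need an integration by parts formula that does not use path regularity.

\begin{lemma}\label{lemma:parts}
Let $M$ be a bounded, jointly measurable submartingale on $[0,t]$. Let $b\in M_b(E)$ and $B(s)=\exp\int_0^sb(X(s'))\,\dd s'$. Then
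\[\bE\Big[M(t)B(t)-\int_0^tM(s)\,\dd B(s)\Big]\ge\bE M(0),\]
with equality if $M$ is a martingale.
\end{lemma}

\begin{proof}
Let $t_i=it/m$. The sum $\sum_iB(t_i)(M(t_{i+1})-M(t_i))$ has non-negative mean and equals
\[M(t)B(t)-M(0)-\sum_iM(t_{i+1})(B(t_{i+1})-B(t_i)).\]
The derivative $B'=b(X)B$ is adapted and bounded by a constant $C$. Conditioning on $\cF_s$ gives
\[\Big|\bE\int_{t_i}^{t_{i+1}}(M(t_{i+1})-M(s))B'(s)\,\dd s\Big|\le\frac{Ct}m\,\bE[M(t_{i+1})-M(t_i)].\]
Sum over $i$ and let $m\to\infty$. For a martingale, apply the result also to $-M$.
\end{proof}

\subsection{Solving the Hamilton--Jacobi equation}

\begin{proof}[Proof of Theorem \ref{theorem:resolvent}]
\emph{Step 1: the left inverse.} This is the argument of \cite[Proposition 6.2]{Kr20}. Let $(f,g)\in H_\dagger$. By Fubini's theorem,
\[\int_0^\infty(f-\lambda g)(X(t))\,\tau_\lambda(\dd t)=\int_0^\infty\Big(f(X(t))-\int_0^tg(X(s))\,\dd s\Big)\tau_\lambda(\dd t).\]
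By \eqref{eqn:DV}, the $\bQ$-mean of the bracket is at most $S_t(\bQ\,|\,\PR_x)+f(x)$. So $R(\lambda)(f-\lambda g)\le f$. With \eqref{eqn:contraction}, this proves the first half of (b).

If $(f,g)\in H$, Kolmogorov's extension theorem gives a measure $\bQ$ with density $Z^{f,g}(t)$ with respect to $\PR_x$ on each $\cF_t$. For this measure equality holds. So $R(\lambda)(f-\lambda g)=f$ and the supremum is attained. For (a), it remains to prove existence.

\smallskip

\emph{Step 2: existence.} Put $m=\vn h$, $c=(1+2m)/\lambda$ and
\[N(x,z)=cz-\lambda^{-1}z(\log z-h(x)),\qquad z\in[e^{-m},e^m].\]
This function is non-decreasing in $z$, with $N(x,e^{-m})\ge ce^{-m}$ and $N(x,e^m)\le ce^m$. Hence
\[\Gamma\phi(x):=\int_0^\infty e^{-ct}\,\bE_xN\big(X(t),\phi(X(t))\big)\,\dd t\]
is an order-preserving map of the Borel functions $E\to[e^{-m},e^m]$ into themselves. The iterates $\Gamma^ke^m$ decrease and the iterates $\Gamma^ke^{-m}$ increase. By dominated convergence, both limits are fixed points.

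Let $\phi$ be any fixed point, $f=\log\phi$ and $g=(f-h)/\lambda$. Then $N(\cdot,\phi)=(c-g)\phi$. By the Markov property,
\[M(t)=e^{-ct}\phi(X(t))+\int_0^te^{-cs}((c-g)\phi)(X(s))\,\dd s\]
is a martingale. For $b=c-g$, integration by parts in the absolutely continuous term of $M$ gives
\[M(t)B(t)-\int_0^tM\,\dd B=\phi(X(t))\,e^{-\int_0^tg(X(s))\,\dd s}.\]
Lemma \ref{lemma:parts} yields $\bE_xZ^{f,g}(t)=1$. So $(f,g)\in H$, which proves (a).

\smallskip

\emph{Step 3: submartingales.} Let $(f,g)\in H_\ddagger$. By \eqref{eqn:contraction} we may assume $h=f-\lambda g$. Let $(u,k)\in H$ solve $u-\lambda k=h$ and put $w=f-u$, so that $g-k=w/\lambda$. Let now $c=(1+\vn w)/\lambda$. Then $\psi(z)=(c-z/\lambda)e^z$ is non-decreasing on $[-\vn w,\vn w]$.

Apply Lemma \ref{lemma:parts} with $M=Z^{f,g}$ and $b=w/\lambda-c$. Under $\PR_x$,
\[M(t)B(t)=e^{-ct}e^{w(X(t))-w(x)}Z^{u,k}(t).\]
As $Z^{u,k}(t)$ has mean one, letting $t\to\infty$ gives
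\[e^{w(x)}\le\int_0^\infty e^{-cs}\,\bE_x\big[\psi(w(X(s)))Z^{u,k}(s)\big]\dd s\le\Big(1-\frac{\sup w}{c\lambda}\Big)e^{\sup w}.\]
Taking the supremum over $x$ shows that $\sup w\le0$. This completes (b).

\smallskip

\emph{Step 4: proof of (c).} By (a), the two fixed points of Step 2 both equal $e^{R(\lambda)h}$. Under the hypotheses of (c), all iterates are continuous. So $e^{R(\lambda)h}$ is both a decreasing and an increasing limit of continuous functions, and is continuous. Comparison now follows from Lemma \ref{lemma:elementary}(a).

For any Markov family, (b) and \eqref{eqn:contraction} show that for $(f_1,g_1)\in H_\ddagger$, $(f_2,g_2)\in H_\dagger$ and $\eps>0$,
\begin{equation}\label{eqn:dissipative}
\sup\,(f_1-f_2)\le\sup\,\big(f_1-f_2-\eps(g_1-g_2)\big).
\end{equation}
Let $u=R(\lambda)h$. Take $(u,(u-h)/\lambda)\in H$ as the first pair and apply Lemma \ref{lemma:elementary}(b). This shows that $u$ is a subsolution for $H_\dagger$. Taking it as the second pair shows that $u$ is a supersolution for $H_\ddagger$.
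\end{proof}

Applying (a) with parameter $\mu$ to the pair $(u,(u-h)/\lambda)$ gives, for all $\lambda,\mu>0$ and $h\in M_b(E)$,
\begin{equation}\label{eqn:resolvent_identity}
R(\lambda)h=R(\mu)\Big(\big(1-\tfrac\mu\lambda\big)R(\lambda)h+\tfrac\mu\lambda h\Big).
\end{equation}

\subsection{From the resolvent to the process and back}

\begin{proof}[Proof of Proposition \ref{proposition:R_to_V}]
Put $L=\vn{g+G}$ and $W(s,x)=V^G(s)f(x)$. Let $\sigma_k$ be a sum of $k$ independent variables with law $\tau_\lambda$, and let $\psi_k(s)=L\,\bE|s-\sigma_k|$. Then $\psi_k+\lambda\psi_k'=\psi_{k-1}$ for $k\ge1$. Also $\psi_k(0)=Lk\lambda$ and $\psi_m(t)\le Lt/\sqrt m$. It therefore suffices to show
\begin{equation}\label{eqn:induction}
|W(s,x)-u_k(x)|\le\psi_k(s),\qquad(s,x)\in[0,t]\times E.
\end{equation}
For $k=0$, this follows from $\bE_xZ^{f,g}(s)=1$. Since $f=R(\lambda)(f-\lambda g)$, \eqref{eqn:contraction} gives $\vn{u_k-u_{k-1}}\le\lambda L$ for all $k$. So \eqref{eqn:induction} also holds at $s=0$.

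For the induction step, consider the Markov family on $[0,t]\times E$ that moves from $(s,x)$ along $s'\mapsto((s-s')^+,X(s'\wedge s))$, where $X$ has law $\PR_x$. By the Markov property and Theorem \ref{theorem:resolvent}(a), its Hamiltonian contains the pairs
\[\big(W,-G\bONE_{s>0}\big)\qquad\text{and}\qquad\Big(u_k\pm\psi_k,\Big(\frac{u_k-u_{k-1}}\lambda-G\mp\psi_k'\Big)\bONE_{s>0}\Big).\]
Call them $(f_1,g_1)$ and $(f_2,g_2)$. Then $f_1-f_2-\lambda(g_1-g_2)$ equals $W-u_{k-1}\mp\psi_{k-1}$ for $s>0$, and $W-u_k\mp\psi_k$ for $s=0$. It is non-positive for the upper sign and non-negative for the lower sign. So \eqref{eqn:dissipative}, for this family, gives \eqref{eqn:induction}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:V_to_R}]
The map $T$ is a $\rho$-contraction of the ball of radius $\vn h$ in $M_b(E)$. Its fixed point $w$ satisfies $\vn{T^m0-w}\le\rho^m\vn h$. Put
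\[\zeta_k=w(X((k+1)\delta))-\rho^{-1}w(X(k\delta))+\rho^{-1}\int_0^\delta h(X(k\delta+t))\,\tau_\lambda(\dd t).\]
Then $\bE_x[e^{\zeta_k}\,|\,\cF_{k\delta}]=1$, and telescoping gives
\begin{equation}\label{eqn:telescope}
\sum_{k\ge0}\rho^{k+1}\zeta_k=\int_0^\infty h(X(t))\,\tau_\lambda(\dd t)-w(X(0)).
\end{equation}
Write $S_t=S_t(\bQ\,|\,\PR_x)$ and consider $\bQ$ with $\cS(\bQ):=\int S_t\,\tau_\lambda(\dd t)<\infty$. Then $S_0=0$ and all $S_t$ are finite. Let $D_k$ be the density of $\bQ$ on $\cF_{k\delta}$. Then $D_ke^{\zeta_k}$ is a probability density on $\cF_{(k+1)\delta}$, and the entropy of $\bQ$ relative to it is non-negative. This means that
\[\int\zeta_k\,\dd\bQ\le S_{(k+1)\delta}-S_{k\delta}.\]
Equality holds for all $k$ if $D_k=e^{\zeta_0+\dots+\zeta_{k-1}}$. So \eqref{eqn:telescope} gives
\[w(x)=\sup_\bQ\Big\{\iint h(X(t))\,\tau_\lambda(\dd t)\,\dd\bQ-\cS^-(\bQ)\Big\},\quad\cS^-(\bQ):=\sum_{k\ge0}\rho^{k+1}(S_{(k+1)\delta}-S_{k\delta}).\]
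Rounding $t$ down or up to a multiple of $\delta$ in $S_t$ turns $\cS$ into $\cS^-$ or $\rho^{-1}\cS^-$. Hence $\rho\cS\le\cS^-\le\cS$, and
\[R(\lambda)h\le w\le\rho R(\lambda)h+(1-\rho)\vn h\le R(\lambda)h+2(1-\rho)\vn h.\qedhere\]
\end{proof}

\section{Proofs for a given sequence of processes}\label{section:proof_LDP}

Assumption \ref{assumption:sequence} is in force. Let $\cL$ be the space of sequences $(f_n)$ for which $\LIM f_n$ exists. It is complete for the norm $\sup_n\vn{f_n}$. For $a_n\in M_b(E_n)$, put
\[\fs(a_n):=\sup_q\limsup_n\sup_{K_n^q}a_n=\sup\Big\{\limsup_na_n(y_n):x\in E,\ y_n\conv x\Big\}.\]

\subsection{Relaxed limits of the resolvents}

As in \cite{Kr20}, an entropy bound confines the optimal measures to the sets $K_n^q$.

\begin{lemma}\label{lemma:localization}
Let $y_n\conv x$, $\lambda,M>0$ and $\delta\in(0,1)$. There is a $q$ such that the following holds for large $n$. For each $a\in M_b(E_n)$ with $\sup a-R_n(\lambda)a(y_n)\le M$, there is a probability measure $\nu$ with $\nu(K_n^q)\ge1-\delta$ and
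\[R_n(\lambda)a(y_n)-R_n(\lambda)b(y_n)\le\int(a-b)\,\dd\nu\qquad\text{for all }b\in M_b(E_n).\]
Consequently, if $\sup_n\sup a_n<\infty$ and $\inf_n\inf b_n>-\infty$, then
\begin{equation}\label{eqn:localization}
\fs\big(R_n(\lambda)a_n-R_n(\lambda)b_n\big)\le\fs(a_n-b_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bQ$ be optimal for $R_n(\lambda)a(y_n)$ and put $\nu=\int\bQ[Y_n(t)\in\cdot\,]\,\tau_\lambda(\dd t)$. Using $\bQ$ as a competitor for $b$ gives the inequality.

Choose $T$ with $e^{-T/\lambda}=\delta/2$. As $\int S_t\,\tau_\lambda(\dd t)\le r_nM$, we have $S_T\le2r_nM/\delta$. Given $C>0$, choose $q$ such that $\PR^n_{y_n}[Y_n(t)\notin K_n^q]\le e^{-r_nC}$ for $t\le T$ and large $n$. Apply \eqref{eqn:DV} to $r_nC$ times the indicator of this event:
\[\bQ[Y_n(t)\notin K_n^q]\le\frac{2M}{\delta C}+\frac{\log2}{r_nC},\qquad t\le T.\]
For large $C$ this is at most $\delta/2$, so $\nu(K_n^q)\ge1-\delta$.

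For \eqref{eqn:localization}, note that $R_n(\lambda)b_n$ is uniformly bounded below. So only sequences $y_n\conv x$ along which $R_n(\lambda)a_n(y_n)$ is bounded below matter. Apply the first part to these, use that $a_n-b_n$ is uniformly bounded above, and let $\delta\downarrow0$.
\end{proof}

\begin{proposition}\label{proposition:relaxed}
Let $h\in C_b(E)$ and $u_n=R_n(\lambda)(h\circ\eta_n)$. Let $\overline u$ be the upper semi-continuous envelope of $x\mapsto\sup\{\limsup_nu_n(y_n):y_n\conv x\}$, and define $\underline u$ symmetrically. If $B_\dagger\subseteq\subLIM H_n$, then $\overline u$ is a subsolution of $f-\lambda B_\dagger f=h$. If $B_\ddagger\subseteq\superLIM H_n$, then $\underline u$ is a supersolution of $f-\lambda B_\ddagger f=h$.
\end{proposition}

\begin{proof}
Let $(f,g)\in B_\dagger$, with approximating pairs $(f_n,g_n)$. As $f$ is continuous, $\sup(\overline u-f)=\fs(u_n-f_n)$. For $0<\eps<\lambda$, put
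\[a_n=\big(1-\tfrac\eps\lambda\big)u_n+\tfrac\eps\lambda h\circ\eta_n,\qquad b_n=f_n-\eps g_n.\]
We have $u_n=R_n(\eps)a_n$ by \eqref{eqn:resolvent_identity}, and $f_n\ge R_n(\eps)b_n$ by Theorem \ref{theorem:resolvent}(b). So $\sup(\overline u-f)\le\fs(a_n-b_n)$ by \eqref{eqn:localization}.

Each sequence $y_n\conv x$ has a subsequence along which $\hat\eta_n(y_n)$ converges. If $f(x)=\infty$, then $(a_n-b_n)(y_n)\to-\infty$. It follows that
\[\sup(\overline u-f)\le\sup_{z\in F}\Big\{(\overline u-f)(\gamma(z))+\eps\Big(g(z)-\frac{(\overline u-h)(\gamma(z))}\lambda\Big)\Big\}.\]
Lemma \ref{lemma:elementary}(b) gives the subsolution property.

For $(f,g)\in B_\ddagger$, we have $f_n\le R_n(\eps)b_n$, and $b_n$ is uniformly bounded above. So $\sup(f-\underline u)=\fs(f_n-u_n)\le\fs(b_n-a_n)$, and we conclude in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:comparison}}

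\begin{proof}[Proof of the equivalence]
Assume (a), with parameter $\mu$ and quasi-dense set $D$. For $h\in D$, Proposition \ref{proposition:relaxed} gives $\overline u\le\underline u$, so that $(R_n(\mu)(h\circ\eta_n))\in\cL$.

Next let $\LIM h_n=h$ be arbitrary. Let $M$ bound the norms of the $h_n$ and of a subset of $D$ that approximates $h$. Given $y_n\conv x$ and $\delta$, take $q$ from Lemma \ref{lemma:localization} for the constant $2M$. Choose $h'\in D$ with $\vn{h'}\le M$ and $|h-h'|\le\delta$ on $K^q$. The lemma, used in both directions, gives
\[\limsup_n\big|R_n(\mu)h_n(y_n)-R_n(\mu)(h'\circ\eta_n)(y_n)\big|\le\delta+2M\delta.\]
So $R_n(\mu)h_n(y_n)$ converges. By interlacing, the limit depends only on $x$. Thus $(R_n(\mu))$ preserves $\cL$.

Let $\lambda>\mu/2$ and $(h_n)\in\cL$. By \eqref{eqn:resolvent_identity}, $(R_n(\lambda)h_n)$ is the fixed point of
\[(u_n)\mapsto\Big(R_n(\mu)\big((1-\tfrac\mu\lambda)u_n+\tfrac\mu\lambda h_n\big)\Big).\]
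This is a strict contraction of the bounded sequences that preserves $\cL$. So the fixed point lies in $\cL$. Repeating the argument reaches every $\lambda>0$, which proves (b).

Assume (b) and let $u=\LIM R_n(\lambda)(h\circ\eta_n)$. By Theorem \ref{theorem:resolvent}(a), $(u,(u-h)/\lambda)\in\exLIM H_n$. So (c) follows from Lemma \ref{lemma:elementary}(a). Finally, (c) implies (a) with $B_\dagger$ and $B_\ddagger$ both given by $\exLIM H_n$.
\end{proof}

\begin{proof}[Proof of the large deviation principle]
Consider the sequences $(f_n)\in\cL$ for which there are uniformly bounded $g_n$ with $(f_n,g_n)\in H_n$. Let $\cL_0$ be their closure in $\cL$. It contains $0$. By (b) and Theorem \ref{theorem:resolvent}(a), it contains $(R_n(\lambda)h_n)$ for all $(h_n)\in\cL$. Let $G\in C_b(E)$. The estimate of Proposition \ref{proposition:R_to_V} is uniform in $n$, so the contractions $(V_n^{G\circ\eta_n}(t))$ preserve $\cL_0$.

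Now consider the bounded continuous functions on $D_E(\bR^+)$ of the form
\[\Phi(\omega)=\sum_{i=1}^k\int_{t_{i-1}}^{t_i}G_i(\omega(t))\,\dd t,\qquad0=t_0<\dots<t_k,\quad G_i\in C_b(E).\]
By the Markov property, $\phi_n(y)=r_n^{-1}\log\bE^n_ye^{r_n\Phi(X_n)}$ is obtained by applying $k$ of these contractions to $0$. So $\phi=\LIM\phi_n$ exists. Let $I_0$ be the rate function of $X_n(0)$. By \eqref{eqn:initial} and \ref{item:L2},
\begin{equation}\label{eqn:Lambda}
\Lambda(\Phi):=\lim_nr_n^{-1}\log\bE e^{r_n\Phi(X_n)}=\sup\,(\phi-I_0).
\end{equation}

By \ref{item:L1}, it remains to show that the rate function $I$ of a subsequence is determined by $\Lambda$. By \ref{item:L2}, $\Lambda(\Phi)=\sup(\Phi-I)$. Given $\omega$, choose step paths $\omega_m$ with $\int_0^md(\omega(t),\omega_m(t))\,\dd t\le m^{-2}$. Put $\Phi_m(\omega')=-m\int_0^md(\omega'(t),\omega_m(t))\,\dd t$. Then $-\Lambda(\Phi_m)$ is within $1/m$ of
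\[\inf_{\omega'}\Big\{I(\omega')+m\int_0^md(\omega'(t),\omega(t))\,\dd t\Big\}.\]
The penalty is continuous, and increases to $\infty$ at every $\omega'\ne\omega$. Since $I$ has compact sublevel sets, the infimum increases to $I(\omega)$. So $I(\omega)=-\lim_m\Lambda(\Phi_m)$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:LDP}}

\begin{lemma}\label{lemma:short_time}
Exponential tightness holds from all starting points if and only if, for all $y_n\conv x$ and $\eps>0$,
\begin{equation}\label{eqn:short_time}
\lim_{t\downarrow0}\limsup_n\frac1{r_n}\log\PR^n_{y_n}\Big[\sup_{s\le t}d(X_n(s),x)>\eps\Big]=-\infty.
\end{equation}
In this case \eqref{eqn:modulus} holds under $\PR^n_{y_n}$ whenever $y_n\conv x$.
\end{lemma}

\begin{proof}
Compact subsets of $D_E(\bR^+)$ are equicontinuous at time $0$, so tightness implies \eqref{eqn:short_time}. Conversely, assume \eqref{eqn:short_time}. For all $q$ and $\eps,a>0$ there is then a $t>0$ with
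\[\limsup_n\sup_{y\in K_n^q}\frac1{r_n}\log\PR^n_y\Big[\sup_{s\le t}d(X_n(s),X_n(0))>\eps\Big]\le-a.\]
Otherwise, there are $n_j\uparrow\infty$ and points of $K_{n_j}^q$ from which this probability, for $t=1/j$, exceeds $e^{-ar_{n_j}}$. A convergent subsequence of these points contradicts \eqref{eqn:short_time}.

Combine this bound with compact containment and the Markov property at the times $0,t,2t,\dots$. This gives \eqref{eqn:modulus}, and \ref{item:L3} gives exponential tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:LDP}]
Assume (b), and apply Theorem \ref{theorem:comparison} with $Y_n(0)=y_n\conv x$. In \eqref{eqn:Lambda} we get $\Lambda(\Phi)=\phi(x)$, so the rate function depends only on $x$. This proves (a).

Assume (a). Tightness follows from \ref{item:L1}, so \eqref{eqn:modulus} holds from all starting points. The paths with a jump larger than $\eps$ in $(0,T)$ form an open set. By \eqref{eqn:modulus} and the large deviation lower bound, $I_x$ is therefore finite only at continuous paths.

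Let $\LIM f_n=f$, $t_n\to t$ and $y_n\conv x$. By compact containment and \eqref{eqn:modulus}, the event $|f_n(Y_n(t_n))-f(X_n(t))|>\eps$ has superexponentially small probability for each $\eps>0$. The map $\omega\mapsto f(\omega(t))$ is continuous at continuous paths. So \ref{item:L2} gives, for bounded continuous $\Phi$,
\[\frac1{r_n}\log\bE^n_{y_n}e^{r_n(f_n(Y_n(t_n))+\Phi(X_n))}\to\sup_\omega\{f(\omega(t))+\Phi(\omega)-I_x(\omega)\}.\]
For $\Phi=0$, this is the convergence of the semigroups.

Now fix $h\in C_b(E)$ and $\lambda,\delta>0$. Let $T_n$ be the operator of Proposition \ref{proposition:V_to_R} for $h\circ\eta_n$ at speed $r_n$. The choice $\Phi(\omega)=\rho^{-1}\int_0^\delta h(\omega(t))\,\tau_\lambda(\dd t)$ shows that $(T_n)$ preserves $\cL$. So $(T_n^m0)\in\cL$ for all $m$. Let $m\to\infty$ and then $\delta\downarrow0$. The estimate of Proposition \ref{proposition:V_to_R} is uniform in $n$, so $(R_n(\lambda)(h\circ\eta_n))\in\cL$. As in the proof of Theorem \ref{theorem:comparison}, this implies condition (c) there.
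\end{proof}

\section{Proofs for a given Hamiltonian}\label{section:proof_converse}

Condition \ref{condition:H} is in force.

\subsection{Limiting Hamiltonians are convex and of first order}

\begin{lemma}\label{lemma:necessary}
Every realization of $H$ is exponentially tight from all starting points. If a realization exists, then {\normalfont(H1)--(H3)} hold.
\end{lemma}

\begin{proof}
Fix $y_n\conv x$ and $\eps,a>0$. As $\cD$ generates the topology, there are $\ff\in\cD^k$ and $C>0$ such that $f=C|\ff-\ff(x)|^2\in\cD$ is at least $a$ outside the $\eps$-ball around $x$. Let $(f_n,g_n)\in H_n$ converge to $(f,Hf)$. Suppose that $Y_n$ stays in $K_n^q$ up to time $t$, and that $\sup_{s\le t}d(X_n(s),x)>\eps$. By right-continuity of $X_n$, the martingale that belongs to $(f_n,g_n)$ then exceeds
\[\exp\big\{r_n\big(a-t\sup\nolimits_j\vn{g_j}-o(1)\big)\big\}\]
at $t$ or at a rational time before $t$. Doob's inequality and compact containment give \eqref{eqn:short_time}, and hence tightness.

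\smallskip

Next we show that for $f\in\cD$,
\begin{equation}\label{eqn:pointwise}
Hf(x)=\lim_{t\downarrow0}\frac{\Lambda_t(f)}t,\qquad\Lambda_t(f):=\limsup_n\frac1{r_n}\log\bE^n_{y_n}e^{r_n(f(X_n(t))-f(x))}.
\end{equation}
Let $U$ be a neighbourhood of $x$ and $C>0$. Let $\Omega_n$ be the event that $X_n(s)\in U$ and $Y_n(s)\in K_n^q$ for all $s\le t$. For suitable $q$ and all small $t$, its complement has probability at most $e^{-(2C+1)r_n}$ for large $n$. Hence
\begin{equation}\label{eqn:restrict}
\bE^n_{y_n}\big[e^{r_n\zeta_n};\Omega_n\big]\big/\bE^n_{y_n}\big[e^{r_n\zeta_n}\big]\to1\qquad\text{for all random variables }|\zeta_n|\le C.
\end{equation}
Let $(f_n,g_n)\in H_n$ converge to $(f,Hf)$. Apply \eqref{eqn:restrict} to
\[\zeta_n=f_n(Y_n(t))-f_n(y_n)-\int_0^tg_n(Y_n(s))\,\dd s\quad\text{and}\quad\zeta_n'=f(X_n(t))-f(x).\]
We have $\bE^n_{y_n}e^{r_n\zeta_n}=1$. On $\Omega_n$ we have $|\zeta_n'-\zeta_n-tHf(x)|\le t\sup_U|Hf-Hf(x)|+o(1)$. Shrinking $U$ proves \eqref{eqn:pointwise}.

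\smallskip

Formula \eqref{eqn:pointwise} and H\"older's inequality give (H1). The formula also shows that adding a constant to $f$ does not change $Hf$. Together with \eqref{eqn:restrict}, it shows that for finitely many $f_i\in\cD$,
\begin{equation}\label{eqn:max}
f-f(x)\le\max_i\,(f_i-f_i(x))\text{ near }x\quad\Longrightarrow\quad Hf(x)\le\max_iHf_i(x).
\end{equation}
Fix $\ff\in\cD^k$ and $p\in\bR^k$, and put $\kappa(c)=H(p\cdot\ff+\frac c2|\ff-\ff(x)|^2)(x)$. For each $\eps>0$ we have, near $x$,
\[\tfrac c2|\ff-\ff(x)|^2\le\max_{e\in\{-1,1\}^k}\eps\,e\cdot(\ff-\ff(x)).\]
So $\kappa(c)\le\max_eH((p+\eps e)\cdot\ff)(x)$ by \eqref{eqn:max}. Finite convex functions on $\bR^k$ are continuous, so $\kappa(c)\le\kappa(0)$ for all $c\in\bR$. As $\kappa$ is convex, it is constant. Expanding $|\ff-w|^2$ around $\ff(x)$ now gives (H2). Finally, (H3) is Proposition \ref{proposition:relaxed} for $h=0$.
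\end{proof}

\subsection{A Markov chain steered by a sub- or supersolution}

The chain constructed next carries a point $w\in\bR^k$ that tracks the values of $k$ test functions. It moves with the dynamics that $H$ prescribes at a point $x_w$ for which $\ff(x_w)$ is close to $w$. The test functions barely notice which such point we use. We pick one at which the viscosity inequality holds.

\begin{proposition}\label{proposition:chain}
Assume {\normalfont(H1)--(H3)}. Let $\ff=(f_1,\dots,f_k)\in\cD^k$, $\theta\in(0,1)$ and $x_0\in E$. Let $u$ be a subsolution of $f-\lambda Hf=h$ and $\sigma=1$, or a supersolution and $\sigma=-1$. For every sufficiently large $r$ there are a finite set $E'$, a Markov generator $A$ on $E'$ and a map $\eta:E'\to E$ with the properties below. Here $H'\phi=r^{-1}e^{-r\phi}Ae^{r\phi}$, and $R'$ is the resolvent of the chain at speed $r$.
\begin{enumerate}
\item For each $x\in E$ there is a $y\in E'$ with $|\ff(\eta(y))-\ff(x)|\le4\theta$.
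\item For each $i\le k$ there is a $\phi$ with $\vn{\phi-f_i\circ\eta}+\vn{H'\phi-(Hf_i)\circ\eta}\le8\theta$.
\item There is a $y_0\in E'$ with $|\ff(\eta(y_0))-\ff(x_0)|\le3\theta$ and
\[\sigma\big(u(x_0)-R'(\lambda)(h\circ\eta)(y_0)\big)\le\theta.\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: velocities and costs.} Put $m=\vn u\vee\vn h$, $c=(4m+2)/\theta^2$ and $\cH(x,p)=H(p\cdot\ff)(x)$. By (H1), $\cH$ is convex in $p$ and $\cH(x,p)\ge-\cH(x,-p)$. It is bounded in $x$ for each $p$. So it is bounded on $E\times B$ for each cube $B$.

For $x\in E$ and $|p|\le c\theta$, choose a subgradient $\xi(x,p)$ of $\cH(x,\cdot)$ at $p$, and put $\ell(x,p)=p\cdot\xi(x,p)-\cH(x,p)$. There is a constant $N$ with $|\xi|\le N$ and $0\le\ell\le N$. Moreover, $\ell(x,0)=0$ and
\begin{equation}\label{eqn:young}
p'\cdot\xi(x,p)-\ell(x,p)\le\cH(x,p')\quad\text{for all }p'\in\bR^k,\text{ with equality if }p'=p.
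\end{equation}
On the compact set $\cW=\{w\in\bR^k:\operatorname{dist}(w,\ff(E))\le2\theta\}$, define the Lipschitz function
\[U(w)=\sup_{x\in E}\big\{\sigma u(x)-\tfrac c2|\ff(x)-w|^2\big\}.\]
Let $\delta\in(0,\theta)$ be small. All objects so far are independent of $\delta$, and so are the constants in $O(\cdot)$ below. Let $W$ be a finite $\delta^2$-dense subset of $\cW$ that contains $\ff(x_0)$.

\smallskip

\emph{Step 2: the points $x_w$.} Call $w\in W$ \emph{active} if $U(w)>-m$. For active $w$, test $u$ with $\sigma\frac c2|\ff-w|^2$ and use (H2). This gives $x_w\in E$ such that, with $p_w=\sigma c(\ff(x_w)-w)$,
\begin{gather}
\sigma u(x_w)-\tfrac c2|\ff(x_w)-w|^2\ge U(w)-\delta^2,\label{eqn:aim1}\\
\sigma\big(u(x_w)-\lambda\cH(x_w,p_w)-h(x_w)\big)\le\delta^2.\label{eqn:aim2}
\end{gather}
By \eqref{eqn:aim1}, $\frac c2|\ff(x_w)-w|^2\le2m+1$. So $|\ff(x_w)-w|\le\theta$ and $|p_w|\le c\theta$. For active $w$ we put $\nu_w=0$.

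For inactive $w$, use (H3) and (H2) with the test function $-\frac b2|\ff-w|^2$, where $b=(N+1)/\theta^2$. This gives $x_w\in E$ such that $\nu_w:=w-\ff(x_w)$ satisfies $|\nu_w|^2\le4\theta^2+\delta^2$ and $\cH(x_w,b\nu_w)\le1$. By \eqref{eqn:young} with $p'=b\nu_w$,
\begin{equation}\label{eqn:inward}
\nu_w\cdot\xi(x_w,p)\le\theta^2\qquad\text{for all }|p|\le c\theta.
\end{equation}
For inactive $w$ we put $p_w=0$. In both cases, $|\nu_w|\le|w-\ff(x_w)|\le3\theta$.

\smallskip

\emph{Step 3: the moves.} Let $P_w=\{0,e_1,\dots,e_k,p_w\}$, where $e_i$ are the unit vectors. Note that $c\theta\ge1$. For $p\in P_w$ write $\xi=\xi(x_w,p)$. We claim that $w+\delta(\xi-\nu_w)\in\cW$ if $\delta$ is small. For active $w$, the distance of this point to $\ff(x_w)$ is at most $\theta+\delta N$. For inactive $w$, \eqref{eqn:inward} shows that the squared distance is
\[|(1-\delta)\nu_w+\delta\xi|^2\le(1-\delta)^2(4\theta^2+\delta^2)+2\delta\theta^2+\delta^2N^2=4\theta^2-6\delta\theta^2+O(\delta^2).\]
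This proves the claim. So we can choose $w^p\in W$ with
\begin{equation}\label{eqn:step}
\Big|\frac{w^p-w}\delta-\xi(x_w,p)+\nu_w\Big|\le\delta.
\end{equation}
Let $\pi_w$ be the probability on $P_w$ proportional to $e^{-r\delta\ell(x_w,p)}$. For $\phi:W\to\bR$, put
\[\mathsf H_r\phi(w)=\frac1{r\delta}\log\sum_{p\in P_w}\pi_w(p)e^{r(\phi(w^p)-\phi(w))}.\]
Since $\min_{p\in P_w}\ell(x_w,p)=0$, this converges as $r\to\infty$ to
\[\mathsf H\phi(w):=\max_{p\in P_w}\Big\{\frac{\phi(w^p)-\phi(w)}\delta-\ell(x_w,p)\Big\}.\]

\emph{Step 4: two estimates for $\mathsf H$.} Let $\phi_i(w)=w_i$. By \eqref{eqn:step}, \eqref{eqn:young} and $e_i\in P_w$,
\begin{equation}\label{eqn:consistent}
|\mathsf H\phi_i(w)-Hf_i(x_w)|\le4\theta.
\end{equation}
Next, let $\Psi=\sigma\max\{U,-m\}$. We claim that
\begin{equation}\label{eqn:semisolution}
\sigma\big(\Psi(w)-\lambda\mathsf H\Psi(w)-h(x_w)\big)\le O(\delta),\qquad w\in W.
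\end{equation}
If $w$ is inactive, then $\sigma\Psi(w)=-m$ is the minimum of $\sigma\Psi$. So $\sigma\mathsf H\Psi(w)\ge0$, and the left-hand side is at most $-m+\vn h\le0$.

If $w$ is active, use $x_w$ in the supremum that defines $U(w')$. With \eqref{eqn:aim1}, this gives
\[\sigma(\Psi(w')-\Psi(w))\ge U(w')-U(w)\ge\sigma p_w\cdot(w'-w)-\tfrac c2|w'-w|^2-\delta^2.\]
Take $w'=w^p$. By \eqref{eqn:step} and $\nu_w=0$,
\[\sigma\Big(\frac{\Psi(w^p)-\Psi(w)}\delta-p_w\cdot\xi(x_w,p)\Big)\ge-O(\delta),\qquad p\in P_w.\]
As $p_w\in P_w$, \eqref{eqn:young} yields $\sigma(\mathsf H\Psi(w)-\cH(x_w,p_w))\ge-O(\delta)$, for either sign of $\sigma$. Also, $\sigma\Psi(w)=U(w)\le\sigma u(x_w)+\delta^2$ by \eqref{eqn:aim1}. Now \eqref{eqn:semisolution} follows from \eqref{eqn:aim2}.

\smallskip

\emph{Step 5: continuous time.} Let $J=\lceil r^2\rceil$, $E'=W\times\{0,\dots,J-1\}$ and $\eta(w,j)=x_w$. The chain jumps at rate $J/\delta$. From $(w,j)$ with $j<J-1$ it goes to $(w,j+1)$. From $(w,J-1)$ it goes to $(w^p,0)$, where $p$ has law $\pi_w$. For $\phi:W\to\bR$, put
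\[\tilde\phi(w,j)=\phi(w)+\frac{j\delta}J\,\mathsf H_r\phi(w).\]
For both types of jump, direct computation gives
\[H'\tilde\phi(w,j)=\frac J{r\delta}\Big(e^{r\delta\mathsf H_r\phi(w)/J}-1\Big).\]
As $r\to\infty$, this converges to $\mathsf H\phi(w)$, uniformly in $(w,j)$. The functions $\phi_i$ and $\Psi$ have Lipschitz constants independent of $\delta$, and $|w^p-w|=O(\delta)$. So for these functions $|\tilde\phi(w,j)-\phi(w)|=O(\delta)$, uniformly in $r$.

Now take $\delta$ small and then $r$ large. Part (a) holds because $W$ is $\delta^2$-dense in $\cW\supseteq\ff(E)$. Part (b) holds with $\tilde\phi_i$, by \eqref{eqn:consistent} and $|w-\ff(x_w)|\le3\theta$.

For (c), \eqref{eqn:semisolution} gives $\sigma(\tilde\Psi-\lambda H'\tilde\Psi-h\circ\eta)\le\theta$. The pair $(\tilde\Psi,H'\tilde\Psi)$ is in the Hamiltonian of the chain at speed $r$, so $\tilde\Psi=R'(\lambda)(\tilde\Psi-\lambda H'\tilde\Psi)$ by Theorem \ref{theorem:resolvent}. By \eqref{eqn:contraction},
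\[\sigma\big(\tilde\Psi-R'(\lambda)(h\circ\eta)\big)\le\theta.\]
At $y_0=(\ff(x_0),0)$ we have $\sigma\tilde\Psi(y_0)\ge U(\ff(x_0))\ge\sigma u(x_0)$. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{theorem:converse}}

\begin{proof}[Proof of Proposition \ref{proposition:gap}]
Let $(f_i,Hf_i)$, $i\ge1$, be dense in the graph of $H$. Then the $f_i$ generate the topology of $E$. Apply Proposition \ref{proposition:chain} with $\ff=(f_1,\dots,f_{k(n)})$, $\theta=1/k(n)$ and $r=r_n$. Use $u$ for even $n$ and $v$ for odd $n$. This is possible for large $n$ if $k(n)\to\infty$ slowly enough. The finitely many remaining chains are arbitrary. We obtain chains on finite sets $E_n$ and maps $\eta_n$.

By part (b) of that proposition, the infimum over $f_n$ of the left-hand side of \eqref{eqn:uniform} tends to $0$ for a dense set of pairs $(f,Hf)$. This infimum is $1$-Lipschitz in $(f,Hf)$, so \eqref{eqn:uniform} holds on all of $\cD$.

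It remains to verify Assumption \ref{assumption:sequence}. Take $F=E$ and $\gamma$ the identity. Let $\cQ$ consist of all sequences of subsets of the $E_n$ that satisfy part (a) of the assumption, ordered by inclusion.

By Proposition \ref{proposition:chain}(a), $d(\cdot,\eta_n(E_n))\to0$ pointwise, hence uniformly on each compact $K$. So part (b) of the assumption holds with the sets
\[\Big\{y\in E_n:d(\eta_n(y),K)\le\sup_{x\in K}d(x,\eta_n(E_n))\Big\}.\]
For part (c), fix $q$, $T$ and $a$, and take $K'$ from Condition \ref{condition:H}(b) for $K=K^q$. For each open $U\supseteq K'$, \eqref{eqn:uniform} and Doob's inequality give
\[\limsup_n\sup_{y\in K_n^q}r_n^{-1}\log\PR^n_y[\exists\,t\le T:X_n(t)\notin U]\le-a.\]
By a diagonal argument, the same holds with $U$ replaced by the $\eps_n$-neighbourhood $U_n$ of $K'$, for some $\eps_n\downarrow0$. The sequence $(\eta_n^{-1}(U_n))$ is the required $\hat q$.

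So we have a finite realization. Proposition \ref{proposition:chain}(c) provides the points $y_n\conv x_0$ and the two inequalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:structure}]
Necessity is Lemma \ref{lemma:necessary}. Conversely, (H1) gives $Hf\ge-H(-f)$, so by (H3) the function $0$ is also a subsolution of $f-Hf=0$. Apply Proposition \ref{proposition:gap} with $u=v=h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:converse}]
Clearly (a) implies (b), and (c) implies (d). By Lemma \ref{lemma:necessary} and Theorem \ref{theorem:LDP}, (b) implies (c).

Assume (d). Let $u$ be a subsolution and $v$ a supersolution of $f-\lambda Hf=h$, and let $x_0\in E$. Properties (H1)--(H3) hold by Lemma \ref{lemma:necessary}. Take the finite realization and the points $y_n$ of Proposition \ref{proposition:gap}. By (d) and Theorem \ref{theorem:LDP}, condition (b) of Theorem \ref{theorem:comparison} holds. So $R_n(\lambda)(h\circ\eta_n)(y_n)$ converges, and $u(x_0)\le v(x_0)$. This proves (a).
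\end{proof}

\end{document}
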